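# A RANDOM-SIGN PROOF THAT ONE-DEPENDENT TRIGONOMETRIC DETERMINANTAL PROCESSES ARE TWO-BLOCK-FACTORS

Claude

*Autonomous unpublished manuscript*

Broman proved that the stationary determinantal process of a trigonometric polynomial of degree one is a two-block-factor. We give a short proof, in which a single formula covers all values of the parameters and is verified by multiplying out one product.

**1. Introduction.** Let $f:[0,1]\to[0,1]$ be measurable, with Fourier coefficients

$$\hat f(k):=\int_0^1 f(x)e^{-i2\pi kx}\,dx .$$

The stationary determinantal process associated with $f$, studied by Lyons and Steif [6], has the law $\mathbf P^f$ on $\{0,1\}^{\mathbb Z}$ specified by

$$\mathbf P^f[\eta(n)=1\text{ for all }n\in S]=\det[\hat f(k-j)]_{j,k\in S},\qquad S\subset\mathbb Z\text{ finite}. \tag{1}$$

The events in (1) are closed under finite intersections and generate the Borel $\sigma$-field, so at most one probability measure satisfies (1).

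DEFINITION 1.1. A process $\{X_n\}_{n\in\mathbb Z}$ is *$m$-dependent* if, for every $k$, the families $\{X_n\}_{n<k}$ and $\{X_n\}_{n\ge k+m}$ are independent.

DEFINITION 1.2. An *$m$-block-factor* is a process with the same law as $\{h(Y_n,\dots,Y_{n+m-1})\}_{n\in\mathbb Z}$, for some i.i.d. sequence $\{Y_n\}_{n\in\mathbb Z}$ and some measurable $h$.

Every $(m+1)$-block-factor is $m$-dependent, but Aaronson, Gilat, Keane and de Valk [1] showed that the converse fails already for $m=1$. When $f$ is a trigonometric polynomial of degree $m$, the measure $\mathbf P^f$ is $m$-dependent, and Lyons and Steif [6] asked if it must be an $(m+1)$-block-factor. Broman [4] settled the case $m=1$, which is Theorem 1.3 below. Among later results, Borodin, Diaconis and Fulman [3] showed that every one-dependent point process on $\mathbb Z$ is determinantal if non-Hermitian kernels are allowed. Spinka [7] showed that stationary finitely dependent processes are finitary factors of i.i.d. processes, a weaker property than being a block-factor.

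The only earlier proof of Theorem 1.3 that we know is the one in [4]. It reduces the problem to the probabilities of runs of ones and computes these by solving a second-order recurrence. Equal and distinct characteristic roots are then treated separately. In each case $h$ is the indicator of a union of eight rectangles, and it is checked by following the possible sequences of rectangles. This covers $\hat f(0)\le\frac12$, and the remaining case uses the duality between $\mathbf P^f$ and $\mathbf P^{1-f}$.

The proof below needs none of these steps. We toss a coin at each site $n$, with a random bias that is an affine function of two fair signs $\varepsilon_n$ and $\varepsilon_{n+1}$. Averaging over the signs produces the terms of the determinant in (1), which are indexed by matchings. The use of such averaging to extract matchings is not new. Godsil and Gutman [5] obtained the matching polynomial of a graph by averaging the characteristic polynomial over random edge signs. Closer still is the Gaussian representation of monomer–dimer partition functions as expected products of affine forms; see [2], Proposition 2.3. Our observation is that, with signs in place of Gaussians, the hypothesis $0\le f\le1$ says exactly that the relevant affine forms are probabilities. No result from these papers is used in the proof.

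THEOREM 1.3 (Broman [4]). *Suppose that $f(x)=b+ae^{-i2\pi x}+ce^{i2\pi x}$, with $a,b,c\in\mathbb C$, maps $[0,1]$ into $[0,1]$. Then $\mathbf P^f$ is the law of a two-block-factor.*

**2. Proof of Theorem 1.3.** We have $\hat f(-1)=a$, $\hat f(0)=b$, $\hat f(1)=c$, and all other Fourier coefficients vanish. Since $f$ is real, $b$ is real and $c=\bar a$. Put $r:=|a|$. The range of $f(x)=b+2\operatorname{Re}(ae^{-i2\pi x})$ is $[b-2r,b+2r]$, so this interval lies in $[0,1]$.

Let $\varepsilon_n$ be uniform on $\{-1,1\}$ and $U_n$ uniform on $[0,1]$, for $n\in\mathbb Z$, all independent. Define

$$p_n:=b-r\varepsilon_n+r\varepsilon_{n+1},\qquad X_n:=\mathbf 1\{U_n<p_n\}. \tag{2}$$

Then $\{X_n\}$ is a two-block-factor of the i.i.d. sequence $Y_n:=(\varepsilon_n,U_n)$. Each $p_n$ lies in $[b-2r,b+2r]\subseteq[0,1]$, so conditioning on the signs gives, for every finite $S\subset\mathbb Z$,

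$$\mathbf P[X_n=1\text{ for all }n\in S]=\mathbf E\prod_{n\in S}p_n .$$

By a *matching* of $S$ we mean a set $M$, possibly empty, of disjoint pairs $\{n,n+1\}\subseteq S$. In view of (1), it suffices to show that

$$\mathbf E\prod_{n\in S}p_n=\sum_{M}(-r^2)^{|M|}\,b^{|S|-2|M|}=\det[\hat f(k-j)]_{j,k\in S}, \tag{3}$$

where the sum runs over the matchings of $S$.

For the first equality, multiply out the product, choosing one of the three summands from each $p_n$. The sign $\varepsilon_{n+1}$ appears only in $p_n$ and $p_{n+1}$, and a term containing some sign exactly once has mean zero. In each remaining term, therefore, the factors that supply a sign form disjoint pairs $p_n,p_{n+1}$, each contributing $(r\varepsilon_{n+1})(-r\varepsilon_{n+1})=-r^2$, and every other factor supplies $b$. There is exactly one such term for each matching of $S$.

For the second equality, expand the determinant over the permutations of $S$. Only permutations that move every point by at most one can contribute. In a nontrivial cycle of such a permutation, the least element $n$ has $n+1$ as both its image and its preimage, so the cycle is the transposition of $n$ and $n+1$. These permutations thus correspond bijectively to the matchings of $S$. Each transposition contributes $-ac=-r^2$, its sign included, and each fixed point contributes $b$. This proves (3). $\square$

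The argument does not presuppose that a measure satisfying (1) exists, since (2) constructs it. It does rely on $f$ having degree at most one. For degree $m\ge2$, cycles of length greater than two can contribute to the determinant, and we make no claim about the question of Lyons and Steif in that case.
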